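\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\proof{\noindent {\it Proof.}\;}
\def\qed{\hfill $\square$\medskip}
\def\CC{\mathbb C}\def\AA{\mathbb A}
\def\fg{\mathfrak g}\def\fb{\mathfrak b}\def\ft{\mathfrak t}\def\fl{\mathfrak l}
\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\Ad{\mathrm{Ad}}\def\hgt{\mathrm{ht}}
\def\s{\sigma}\def\eps{\varepsilon}

\begin{document}

\title{Quantum cohomology of classical flag varieties\\
Semi-simplicity in higher Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the flag varieties of classical type and Picard number at least three whose small quantum cohomology is semi-simple for general quantum parameters. All of them have this property, except for one explicit family in types $C$ and $D$, consisting of flags of even dimensional subspaces. In Picard number two we get the same answer under an arithmetic hypothesis.
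\end{abstract}

{\def\thefootnote{\relax}
\footnote{\hspace{-6.8mm}
Key words: quantum cohomology, isotropic flag varieties, Peterson variety, roots of unity.\\
Mathematics Subject Classification: 14M15, 14N35}}

\section{Introduction}

Let $X=G/P$ be a rational homogeneous space of Picard number $m$, with $G$ simple. Its small quantum cohomology ring $QH^*(X)$ is a graded algebra, free of finite rank over $\CC[q_1,\ldots,q_m]$. We call it {\it semi-simple} if its specialization at a general point $q$ is semi-simple. This amounts to saying that $Y=\mathrm{Spec}\,QH^*(X)$ is reduced, or that every irreducible component of $Y$ contains a smooth point of $Y$. When $m=1$ it can be tested at $q=1$.

Chaput, Manivel and Perrin proved that $QH^*(X)$ is semi-simple when $X$ is minuscule or cominuscule \cite[Corollary 1.2]{cmp}, and that it is not for the symplectic Grassmannian $G_\omega(2,6)$. Further cases of Picard number one were decided in \cite{cp,ps}; see \cite{gllx} for the present state of that question. In higher Picard number, semi-simplicity is known for complete flag varieties \cite{k2} and in type $A$ (references are collected in the introduction of \cite{llyz}). Li, Liu, Yu and Zhang \cite{llyz} have recently shown that the {\it big} quantum cohomology of every $G/P$ is generically semi-simple. As $G_\omega(2,6)$ shows, this does not decide the question for the small ring.

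We treat the classical groups. Let $k_1<\cdots<k_m$ be the marked nodes defining $P$, numbered as in Bourbaki. We call {\it terminal} the node $n$ of $B_n$ and $C_n$, and the nodes $n-1,n$ of $D_n$. If no terminal node is marked, $X$ parametrizes flags of isotropic subspaces of dimensions $k_1,\ldots,k_m$. We say that $X$ is {\it even} if $G$ has type $C$ or $D$, no terminal node is marked, and all the $k_i$ are even.

\begin{theo}\label{main}
Let $X=G/P$ be of classical type and Picard number at least three. Then $QH^*(X)$ is semi-simple if and only if $X$ is not even.
\end{theo}

In particular there is no exception in type $B$. The first exceptions are the flags of type $(2,4,6)$ for $C_7$ and $D_8$. One implication holds in every Picard number.

\begin{prop}\label{even}
If $X$ is even, no specialization of $QH^*(X)$ is semi-simple.
\end{prop}

For the other one, our result in Picard number two is partial.

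\begin{theo}\label{two}
The conclusion of Theorem \ref{main} also holds for $m=2$ in each of the following cases:
\begin{enumerate}
\item $G$ has type $A$, or a terminal node is marked;
\item $k_2$ is a prime power or a product of two primes, for instance $k_2\le 11$;
\item no sum of $k_1$ distinct $k_2$-th roots of unity is zero.
\end{enumerate}
\end{theo}

We expect that these hypotheses can be removed, but we have not proved it. Picard number one behaves differently (see Section 7), and we do not classify it, nor the exceptional types.

Two consequences are immediate in all our semi-simple cases. The stratum of the Peterson scheme attached to $P$ is reduced. Moreover, by \cite{ab}, the quantum Euler class $e(X)$ is invertible for general $q$, so that one has the Vafa-Intriligator type formula
$$\sum_d q^d I_d(\gamma_1,\gamma_2,\gamma_3)=\sum_{y\in Y_q}\frac{\gamma_1(y)\gamma_2(y)\gamma_3(y)}{e(X)(y)}.$$

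In the classical cases of \cite{cmp}, the points of $Y$ are listed in terms of roots of unity. We have no such list, and we use the quantum parameters instead. When one of them dominates the others, a Grassmannian splits off, and its points are subsets $I$ of a group of roots of unity. For two-step isotropic flags, we show that a component is reduced as soon as one of the sets $I$ on its boundary has non zero sum. The main work is to control the vanishing sums, whose role for Grassmannians was studied by Cotti \cite{cotti}. We prove that when there is a third step, one can always reach a boundary where the vanishing comes from an exact cyclic symmetry, and that this is enough. The tools are a maximum principle and the identity $\bar\zeta=\zeta^{-1}$, which is also behind the strange duality of Grassmannians \cite{heng,cmp}.

\section{Equations and fibrations}

\subsection{Peterson's presentation}

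Let $\fg$ be the Lie algebra of the Langlands dual group. Fix a Cartan subalgebra $\ft$, opposite Borel subalgebras $\fb,\fb_-$, simple roots $\alpha_i$ and root vectors $e_\beta$, and let $f=\sum e_{-\alpha_i}$. The set $\Sigma$ of marked nodes defines a Levi subalgebra $\fl$, with Weyl group $W_P$ and longest element $w_P$, and a decomposition $U=U_LU_P$ of the maximal unipotent subgroup. Let $\chi:\fg\to\ft/W$ be the adjoint quotient. We let $\CC^*$ act with weight $\hgt(\beta)+1$ on $\fg_\beta$ and weight $1$ on $\ft$. We use two results.

\begin{itemize}
\item (Peterson; proved in general by Chow \cite[Theorem A]{chow}, with positive and negative roots exchanged.) $Y$ is the scheme of those $g\in U_P$ such that $\Ad(g)f\in w_P(\fb_-\oplus\bigoplus_i\fg_{\alpha_i})$. Up to non zero constants, the quantum parameters are the coordinates of $\Ad(g)f$ on the $e_{w_P\alpha_i}$, $i\in\Sigma$.
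\item (Kostant \cite[Theorem 1.2]{k1}.) Let $f_L=\sum_{i\notin\Sigma}e_{-\alpha_i}$. The adjoint quotient of $\fl$ makes $f_L+\fb\cap\fl$ a trivial principal $U_L$-bundle over $\ft/W_P$, with a homogeneous section $\s\mapsto f_L+\kappa_P(\s)$.
\end{itemize}

Kostant's theorem for $\fg$ identifies $U$ with $(f+\fb)\cap\chi^{-1}(0)$. It therefore identifies $U_L\times Y$ with the intersection of $\chi^{-1}(0)$ and $f+\fb\cap\fl+\sum_{i\in\Sigma}\fg_{w_P\alpha_i}$. For $i\in\Sigma$, the group $U_L$ fixes $e_{-\alpha_i}$ and $e_{w_P\alpha_i}$. Dividing by $U_L$ we get, as schemes,
\begin{equation}\label{lax}
Y=\{(\s,q)\in\ft/W_P\times\AA^m:\ \chi(\Lambda)=0\},\qquad
\Lambda=f+\kappa_P(\s)+\sum_{i\in\Sigma}q_ie_{w_P\alpha_i}.
\end{equation}

\subsection{Fibrations}\label{fib}

That the quantum cohomology of a fibration degenerates to those of the base and the fibre is a familiar principle; compare \cite{ll,ik}. We need the following form of it.

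Let $P\subset P'$, let $\Sigma'\subset\Sigma$ be the marked nodes of $P'$, let $\fl'$ be its Levi subalgebra, and let $Y'=\mathrm{Spec}\,QH^*(G/P')$. Suppose that $QH^*(P'/P)$ is semi-simple at some non zero values of the $q_i$, $i\in\Sigma\setminus\Sigma'$, and fix these values. Let $\Lambda'(\s)$ be the component of $\Lambda$ in $\fl'$, and $\psi(\s)$ its image in $\ft/W_{P'}$. By (\ref{lax}), $\psi^{-1}(0)$ consists of $\#W_{P'}/W_P$ reduced points.

Let $g(\s)\in U_{L'}$ conjugate $\Lambda'(\s)$ into the Kostant section. For $i\in\Sigma'$, write $\Ad(g(\s))e_{w_P\alpha_i}=\sum_\beta c_{i,\beta}(\s)e_\beta$. This vector lies in the irreducible $\fl'$-module with lowest weight $\alpha_i$ and highest weight $\beta_i=w_{P'}\alpha_i$. Define $\overline Y$ as the scheme of those $(z,q',\s,\s')\in\AA^1\times\AA^{\Sigma'}\times\ft/W_P\times\ft/W_{P'}$ such that
$$\psi(\s)=z\cdot\s',\qquad
\chi\Big(f+\kappa_{P'}(\s')+\sum_{i\in\Sigma'}q'_i\sum_\beta z^{\hgt(\beta_i-\beta)}c_{i,\beta}(\s)e_\beta\Big)=0 .$$
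For $z\ne0$, acting by $z$ shows that the fibre over $(z,q')$ is the fibre of $Y$ at $q_i=z^{\hgt(\beta_i)+1}q'_i$.

\begin{lemm}\label{degen}
$\overline Y$ is finite and flat over $\AA^1\times\AA^{\Sigma'}$. Its fibre over $z=0$ is a disjoint union of copies of $Y'$, indexed by $\psi^{-1}(0)$, whose quantum parameters are non zero multiples of the $q'_i$.
\end{lemm}

\proof
For the second assertion we must check that $c_{i,\beta_i}(\s)\ne0$ when $\psi(\s)=0$. We work in $L'$. The nilpotent element $\Ad(w_P^{-1})\Lambda'$ is the sum of an element of $\fb_-$ and of non zero multiples of all the simple root vectors. By Kostant's theorem it is conjugate, under the Borel subgroup $B_-$, to a regular nilpotent element of $\fb$. On the other hand $g(\s)w_P$ conjugates it to $f_{L'}$. A regular nilpotent element lies in only one Borel subalgebra, so $g(\s)w_P\in B_-w_{P'}B_-$. Such an element maps a lowest weight vector to a vector with non zero highest component, as required.

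Thus all the fibres are finite, of length $\#W/W_P$. The morphism is a relative complete intersection, hence flat. A separated, flat, quasi-finite morphism with fibres of constant length is finite \cite[II.1.19]{dr}. \qed

\begin{coro}\label{product}
If $QH^*(G/P')$ and $QH^*(P'/P)$ are semi-simple, so is $QH^*(G/P)$. In particular $QH^*(G/P)$ is semi-simple in type $A$, and when a terminal node is marked.
\end{coro}

\proof
One fibre of $\overline Y$ is reduced, hence so is the general one. Type $A$ follows by induction from the case of Grassmannians. A terminal node gives a projection to a (co)minuscule space, to which \cite{cmp} applies, with fibre of type $A$. \qed

\subsection{The classical groups}

Let $Q_i(x)$ be monic polynomials of degrees $k_i-k_{i-1}$, where $k_0=0$. Put
$$S_0=1,\qquad S_1=Q_1,\qquad S_{i+1}=Q_{i+1}S_i+q_iS_{i-1}.$$
In type $A_{N-1}$, with $k_{m+1}=N$, formula (\ref{lax}) gives the known presentation $S_{m+1}=x^N$ of \cite{as,cf}.

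In the other types assume that no terminal node is marked. Write $F^*(x)=F(-x)$ and $k=k_m$. Let
$$M=2n,\quad 2n+1,\quad 2n-1\qquad\mbox{in types }B_n,\ C_n,\ D_n,$$
and $\eps=(-1)^M$. Note that $M\ge 2k+2$. Let $T=(-1)^kx^{M-2k}+\cdots$ satisfy $T^*=\eps T$. In types $B$ and $C$, $T$ is a polynomial. In type $D$ it is the sum of a polynomial and of $\wp^2/x$, where $\wp$ is one more variable.

\begin{prop}
After rescaling the $q_i$, the scheme $Y$ is defined by the identity
\begin{equation}\label{eq}
x^M=TS_mS_m^*+q_m(S_{m-1}S_m^*+\eps S_{m-1}^*S_m),
\end{equation}
together with $\wp S_m(0)=0$ in type $D$.
\end{prop}

\proof
Here $\fg$ is $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n+1}$ or $\mathfrak{so}_{2n}$. In the standard representation $\Lambda$ is block tridiagonal, with $2m+1$ diagonal blocks. Their characteristic polynomials are $Q_1,\ldots,Q_m,T_0,\pm Q_m^*,\ldots,\pm Q_1^*$. Two consecutive blocks are linked by two entries only. One is a non zero constant just below the diagonal. The other is a non zero multiple of some $q_i$, in the first row of the first block and the last column of the second.

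In types $B$ and $C$ the matrix is Hessenberg, with constant subdiagonal. Expanding along the middle block gives
$$\det(x-\Lambda)=(-1)^kT_0S_mS_m^*+q_m(cS_{m-1}S_m^*+c'S_{m-1}^*S_m)$$
with $c\neq0$, and $c'=\eps c$ by parity. We take $T=(-1)^kT_0$.

In type $D$, eliminate the middle block $\Lambda_0$ by a Schur complement. Only the lower left entry of $(x-\Lambda_0)^{-1}$ is involved. Its product with $T_0$ is a homogeneous polynomial of degree one in $x$ and the invariants of $\mathfrak{so}_{2n-2k}$, so it is a multiple of $x$. This multiple is non zero, as one sees when $\Lambda_0$ is regular nilpotent. So the same formula holds for $\det(x-\Lambda)/x$, with $T_0/x$ in place of $T_0$. We take $T=(-1)^kT_0/x$, and for $\wp$ a suitable multiple of the Pfaffian of $\Lambda_0$. Then $\det\Lambda=\pm\wp^2S_m(0)^2$, so that the Pfaffian of $\Lambda$ is a non zero multiple of $\wp S_m(0)$. \qed

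\section{Two-step flags and their ends}

\subsection{Ends}

In Sections 3 to 5 we take $m=2$. Let $A,B$ be monic of degrees $a,b\ge1$, let $k=a+b$ and $S=AB+q_1$. We consider together the two schemes $Y$ defined by
\begin{align}
x^r&=SE+q_2A &&\mbox{(ordinary case)},\label{ord}\\
x^M&=TSS^*+q_2(AS^*+\eps A^*S) &&\mbox{(isotropic case)}.\label{iso}
\end{align}
In (\ref{ord}), $E$ is monic of degree $r-k>0$. In (\ref{iso}) we add $\wp S(0)=0$ in type $D$, and we put $r=M-k>k$. In both cases $\deg q_1=k$ and $\deg q_2=r-a$. The ordinary case has a symmetry, which exchanges $(A,q_1,S)$ with $(E,q_2,S')$, where $S'=BE+q_2$.

Let $K$ be the field of Puiseux series in a variable $q$, with an absolute value such that $|q|<1$. For a Laurent polynomial we use the multiplicative norms $|\sum F_lx^l|_\lambda=\max|F_l|\lambda^l$. If this maximum is attained only once, there is no root of absolute value $\lambda$.

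Fix an irreducible component $C$ of $Y$. It is a $\CC^*$-stable surface, finite over the $(q_1,q_2)$-plane. An {\it end of the first kind} of $C$ is a $K$-point of $C$ with $(q_1,q_2)=(1,q)$. An {\it end of the second kind} is one with $(q_1,q_2)=(q,1)$. Both kinds exist. By finiteness, all the coordinates of an end have absolute value at most one. A homogeneous function on $C$ that vanishes at one end vanishes identically.

\begin{lemm}[Maximum principle]\label{max}
Let $\phi\ne0$ be a homogeneous regular function on $C\cap\{q_1q_2\ne0\}$, and $\mathfrak m$ a monomial in $q_1,q_2$, with rational exponents, of the same degree. If $|\phi|\le|\mathfrak m|$ at every end, then equality holds at every end.
\end{lemm}

\proof
A power of $\phi/\mathfrak m$ is a rational function on the normalization of the projective curve $(C\setminus0)/\CC^*$. The points over $q_1q_2=0$ are given by the ends. So this function has no pole, and is constant. \qed

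We will use the following absolute values of monomials of degree one:
$$\rho_-=|q_2|^{\frac1{r-a}},\qquad
\rho_+=|q_1|^{\frac1r}|q_2|^{\frac{r-k}{r(r-a)}}\ \mbox{ (ordinary)},\qquad
\rho_+=|q_1q_2|^{\frac1{M-a}}\ \mbox{ (isotropic)}.$$
At an end of the first kind we also put $\rho=|q|^{1/r}$. There we have $\rho_-<\rho<\rho_+<1$.

\begin{lemm}\label{size}
At an end of the first kind, the roots of $S$ have absolute value at most $\rho$. At an end of the second kind, the roots of $A$ have absolute value at most $\rho_+$.
\end{lemm}

\proof
At an end of the first kind, let $\lambda\le1$ be the largest absolute value of a root of $SE$, or of $TSS^*$. If $\lambda>\rho$, the term containing $q_2$ in (\ref{ord}) or (\ref{iso}) has $\lambda$-norm smaller than the left hand side. Then there is no root of absolute value $\lambda$, a contradiction.

For the second kind, the ordinary case follows by symmetry. In the isotropic case put $R=TBB^*+B^*+\eps B$ and $V=1+TB$. Then
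$$x^M=AA^*R+q(AV+\eps A^*V^*)+q^2T,\qquad VV^*=1+\eps TR .$$
Let $\lambda\le1$ be the largest absolute value of a root of $AR$, and suppose that $\lambda^{M-a}>|q|$. We have $|R|_\lambda=\lambda^{M-2a}$ and $|T|_\lambda\le\lambda^{-1}$, hence $|V|_\lambda\le1$. So $|qAV|_\lambda<\lambda^M$ and $|q^2T|_\lambda<\lambda^{2M-2a-1}\le\lambda^M$, and we get the same contradiction. \qed

We denote by $p_l$ the sum of the $l$-th powers of the elements of a set, or of the roots of a polynomial. Let $I$ be a non empty proper subset of the group $\mu_N$ of $N$-th roots of unity. Its {\it period} is the largest $d$ such that $\mu_dI=I$. We say that $I$ is {\it sharp} if $p_d(I)\ne0$ for this $d$. Both notions are invariant under rotation and under passage to the complement. A $\mu_d$-stable set with $p_d\ne0$ is sharp of period $d$.

At an end of the first kind, $AB$ reduces to $x^k-1$. So the roots of $A$ reduce to a subset $I\subset\mu_k$ of size $a$, and $|A(0)|=1$. Since they satisfy $S=1$, their inverses are the solutions $y$, close to $\zeta$, of
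\begin{equation}\label{rootsA}
y\exp\Big(\sum_{l\ge1}\frac{p_l(S)}{kl}y^l\Big)=\zeta,\qquad \zeta\in I^{-1}.
\end{equation}
In the ordinary case choose $\varrho$ with $\varrho^r=qA(0)$, so that $|\varrho|=\rho$. The roots of $S$ satisfy $x^r=qA$. They are therefore the $\varrho y$, where
\begin{equation}\label{rootsS}
y\exp\Big(\sum_{l\ge1}\frac{\varrho^lp_{-l}(A)}{rl}y^l\Big)=\zeta,\qquad \zeta\in J,
\end{equation}
for a subset $J\subset\mu_r$ of size $k$. By symmetry, an end of the second kind also has two sets $I,J$ in the ordinary case, given by the roots of $E$ and of $S'$. There the roots of $S'$ have absolute value $\rho_+$.

\subsection{Complex conjugation}

Fix a modulus $d\in\{1,2,\ldots,\infty\}$. Call an integer {\it irregular} if it is not a multiple of $d$; for $d=\infty$ this means non zero. By Newton's identities, if $N$ numbers have a non zero power sum of positive irregular index, they have one of index at most $N$. If they have none, and are non zero, then $d$ is finite and they form a $\mu_d$-stable family.

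Let $\Omega$ be a finite set of roots of unity, and let $c_l\in\CC((q^{1/N}))$ satisfy $|c_l|\le\rho^l$. For $\zeta\in\Omega$ let $y_\zeta$ be the solution close to $\zeta$ of $y\exp(\sum_{l\geq1} c_ly^l)=\zeta$. Inverting this series gives
\begin{equation}\label{inv}
\s_j:=\sum_{\zeta\in\Omega}y_\zeta^{-j}=\sum_{l\ge0}b_{j,l}\,p_{l-j}(\Omega).
\end{equation}
Here $b_{j,0}=1$, and $b_{j,l}$ is a polynomial of weight $l$ in $c_1,c_2,\ldots$, with linear part $jc_l$. In particular $|b_{j,l}|\le\rho^l$. If $l$ is irregular, each monomial of $b_{j,l}$ contains some $c_{l'}$ with $l'\le l$ irregular.

\begin{lemm}\label{conj}
Let $1\le e\le\#\Omega$, and suppose that $\s_j=0$ for all irregular $j$ with $0<j<e$. Then $p_j(\Omega)=0$ for all irregular $j$ with $-e<j<e$, and $|c_l|\le\rho^e$ for all irregular $l$. If $e$ is irregular, then moreover $|\s_e-p_{-e}(\Omega)|\le\rho^e$.
\end{lemm}

\proof
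The first assertion follows by reduction, since $p_j(\Omega)$ and $p_{-j}(\Omega)$ are complex conjugate.

Let $c$ be one of the $c_l$, with $l$ irregular, of largest absolute value, and suppose that $|c|>\rho^e$. Let $\pi_l\in\CC$ be the reduction of $c_l/c$, and $\pi(z)=\sum\pi_lz^l$, the sum being over irregular $l$. This is a non zero polynomial of degree less than $e$. Consider (\ref{inv}) for an irregular $j$ with $0<j<e$. The terms with $l\ge e$ are smaller than $c$, and those with $l<e$ regular vanish. Dividing by $jc$ and reducing, we get $\sum_{\zeta}\zeta^{-j}\pi(\zeta)=0$. Multiply by $\bar\pi_j$ and sum over $j$:
$$\sum_{\zeta\in\Omega}\pi(\zeta)\overline{\pi(\zeta)}=0 .$$
So $\pi$ vanishes on $\Omega$, which is impossible since $\deg\pi<\#\Omega$.

Finally take $j=e$ in (\ref{inv}). The terms with $l$ irregular or $l\ge e$ are bounded by $\rho^e$, and the other ones vanish, except for $l=0$. \qed

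Let $e_A$ be the smallest irregular $l>0$ such that $p_l(A)\ne0$ on $C$, or $\infty$ if there is none.

\begin{lemm}\label{first}
\begin{enumerate}
\item If $e=e_A$ is finite, then $|p_e(A)-p_e(I)|\le\rho^e$ at every end of the first kind, and $p_e(I)\ne0$ at one of them.
\item If $d$ is finite and $I$ is $\mu_d$-stable at every end of the first kind, then $A$, $B$ and $S$ are polynomials in $x^d$ on $C$.
\end{enumerate}
\end{lemm}

\proof
1. The estimate is Lemma \ref{conj} applied to (\ref{rootsA}). If $p_e(I)$ were always zero, we would have $|p_e(A)|<\rho_+^e$ at the ends of the first kind. We have $|p_e(A)|\le\rho_+^e$ at the other ones by Lemma \ref{size}. This contradicts Lemma \ref{max}.

2. By the first part $e_A=\infty$, so $A$ is a polynomial in $x^d$. Let $\zeta$ generate $\mu_d$. Suppose that $B(\zeta x)-B(x)$ is non zero, with leading term $\phi x^{b-l}$. The function $\phi$ has degree $l\le b$. At an end of the first kind, take $\rho$-norms in
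$$S(\zeta x)-S(x)=A(x)\big(B(\zeta x)-B(x)\big).$$
This gives $|\phi|\le\rho^{a+l}$, which is smaller than $\rho_-^l$ because $a+l<r$. At an end of the second kind $|\phi|\le1=\rho_-^l$. Again this contradicts Lemma \ref{max}. \qed

\section{Ordinary two-step flags}

A sum of roots of unity can vanish without any symmetry. The next statement implies that this cannot happen along a whole component.

\begin{prop}\label{typeA}
In the ordinary case, each component $C$ determines an integer $d(C)\ge1$ with the following properties. At every end, $d(C)$ divides the periods of $I$ and $J$. At some end, $I$ and $J$ are both sharp of period $d(C)$.
\end{prop}

\proof
Equation (\ref{ord}) implies that $SS'=q_1q_2+x^rB$. So $t_l=p_{-l}(S)$ is regular where $q_1q_2\ne0$, and $t_l=-p_{-l}(S')$ for $0<l<r$. For these $l$, at an end of the second kind,
\begin{equation}\label{second}
|t_l|\le\rho_+^{-l},\quad\mbox{with equality only if }p_l(J)\ne0 .
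\end{equation}

{\it Step 1.} For any modulus $d$, define $e_E$ and $e_t$ like $e_A$, using $p_l(E)$ and $t_l$. Since $S$ and $S'$ have degree less than $r$, $e_t$ is unchanged by the symmetry. We claim that $e_A=e_t$, and hence also $e_E=e_t$. If $e_A=\infty$ this follows from Lemma \ref{first}(2), so we assume that $e_A\le a$.

If $e_A<e_t$, apply Lemma \ref{conj} to (\ref{rootsS}) with $e=e_A+1\le k$. We get $|p_{-e_A}(A)|<1$, hence $p_{e_A}(I)=0$, at every end of the first kind. This contradicts Lemma \ref{first}(1).

If $l=e_t<e_A$, apply Lemma \ref{conj} to (\ref{rootsA}) with $e=e_A$. We get $|p_l(S)|<\rho^l$, hence $p_l(J)=0$, at every end of the first kind. Now the same lemma, applied to (\ref{rootsS}), shows that at such an end, whenever $e_t$ is finite,
\begin{equation}\label{small}
p_{e_t}(J)=0\quad\Longrightarrow\quad|t_{e_t}|\le1 .
\end{equation}
So $|t_l|<\rho_+^{-l}$ at all these ends. With (\ref{second}), this contradicts Lemma \ref{max}. The claim is proved, and we denote the common value by $e(d)$.

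\smallskip
{\it Step 2.} From now on let $d=e(\infty)$, which is finite. Let $e$ be either $d$, or $e(d)$ if the latter is finite. We claim that $p_d(I)p_e(J)\ne0$ at some end.

Suppose not, and consider the non zero function $\phi=p_d(A)^et_e^d$, of degree zero. At an end of the first kind there are two possibilities. If $p_d(I)=0$, then $|p_d(A)|\le\rho^d$ by Lemma \ref{first}(1) for the modulus $\infty$, while $|t_e|\le\rho^{-e}$. If $p_e(J)=0$, then $|t_e|\le1$ by (\ref{small}), while $|p_d(A)|\le1$. So $|\phi|\le1$ in both cases. The same bound holds at the ends of the second kind, by Lemma \ref{size} and (\ref{second}).

Thus $|\phi|=1$ at every end, and $p_e(J)\ne0$ at every end of the second kind. By the symmetric form of Lemma \ref{first}(1), one of these has $p_d(I)\ne0$. This is a contradiction.

\smallskip
{\it Step 3.} Suppose that $e=e(d)$ is finite, so that $e>d$. Take an end with $p_d(I)p_e(J)\ne0$; by symmetry we may assume that it is of the first kind. By (\ref{ord}), $p_l(S)=-p_l(E)$ for $0<l<r-a$, and $e\le\deg E<r-a$. So in (\ref{rootsA}) the coefficients $c_l$ vanish for irregular $l<e$, and $|c_e|=\rho^e$. Take $j=e-d$ in (\ref{inv}). All the terms with $l<e$ vanish, and we obtain
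$$|p_{e-d}(A)-(e-d)c_e\,p_{-d}(I)|<\rho^e .$$
Hence $p_{e-d}(A)\ne0$, contradicting the minimality of $e$.

So $e(d)=\infty$, and all the sets $I,J$ are $\mu_d$-stable. By Step 2 with $e=d$, the integer $d(C)=d$ has the required properties. \qed

\section{Isotropic two-step flags}

\subsection{Tangent vectors}

Consider an end of the first kind in the isotropic case. Let $\cT$ be the tangent space, at this $K$-point, to the fibre of $Y\to\AA^2$. If $\cT=0$, then $Y$ is smooth at a general point of $C$. Put
$$u=qx^{-M}A,\qquad v=q^{-1}x^MB,\qquad \tau=x^{-M}T .$$
Then $\tau$ is even, and our equations become
\begin{equation}\label{uv}
S=1+uv,\qquad \tau SS^*+uS^*+u^*S=1 .
\end{equation}
They no longer involve $x$ or $q$. So we can differentiate them with respect to $\theta=x\,d/dx$ and $\partial=q\,d/dq$.

In type $D$, assume that $\wp$ and $S(0)$ are not both zero. Let $\cV$ be the space of triples $\xi=(\xi u,\xi v,\xi\tau)$ that satisfy the linearization of (\ref{uv}) and the following conditions.
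\begin{itemize}
\item $x^M\xi u$ and $x^{-M}\xi v$ are polynomials of degrees at most $a$ and $b$.
\item $\xi\tau$ is even, and $x^M\xi\tau$ is a polynomial of degree at most $M-2k$. In type $D$ with $\wp\ne0$, we allow it a simple pole at $0$, and we require that $\xi S(0)=0$.
\end{itemize}
Then $\cT$ is the subspace where $\xi u/u$ and $\xi S/S$ vanish at infinity (in which case $\xi\tau/\tau$ does too). For $\theta$ and $\partial$ these two values are $(a-M,k)$ and $(1,0)$. Therefore
$$\cV=\cT\oplus K\theta\oplus K\partial .$$

\begin{lemm}\label{form}
For $\xi,\xi'\in\cV$ put $[F,F']=\xi F\,\xi'F'-\xi'F\,\xi F'$ and $\{F,F'\}=[F,F']/FF'$. Then
$$\omega(\xi,\xi'):=\{uS^*,S\}-\{u^*,S^*\}=0 .$$
The identity $\omega(\theta,\partial)=0$ also holds in type $D$ when $\wp=S(0)=0$.
\end{lemm}

This form is modelled on the two-form of a cluster variety \cite{gsv}.

\medskip\proof
The rational function $\omega$ of $x$ is odd, and regular at infinity. It suffices to show that it has no finite pole. Since $\{u,S\}=[u,v]/S$ and $[u,v]$ is a polynomial, poles can only occur at the roots of $SS^*$. By parity we need only consider a root $x_0$ of $S$.

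If $x_0\ne0$, we use $uS^*=1-S(\tau S^*+u^*)$. It shows that $uS^*$ is invertible at $x_0$, and that $[uS^*,S]$ is divisible by $S$. So $\omega$ is regular at $x_0$.

If $x_0=0$, put $y=u+\tau S$. Then $yS^*+u^*S=1$, hence $\{yS^*,u^*S\}=0$. Subtracting this from $\omega$ gives
$$\omega=\{u/y,S\}-\{y,u^*\}=-\frac uy\,[\tau/u,S]-\{y,u^*\}.$$
As $uS^*$ has a pole at $0$, the function $y/u=(1-u^*S)/uS^*$ is invertible there. So are $x^Mu$ and $x^My$. If $\tau/u$ has a pole, it is simple and is compensated by $S(0)=\xi S(0)=\xi'S(0)=0$. Thus both terms are regular at $0$. For the last assertion, note that logarithmic derivatives with respect to $\theta$ and $\partial$ are always regular at $0$. \qed

\begin{lemm}\label{cusp}
If $\cT\ne0$, there exist $\eta\in\cT$ and $c,\lambda,\mu\in K$ such that
$$(x^2-c^2)\eta=\lambda\theta+\mu\partial\ne0 .$$
\end{lemm}

\proof
Let $\eta\in\cT$, and write $\eta u/u=\alpha/x+\cdots$ and $\eta S/S=\beta/x+\cdots$ at infinity. Let $\xi\in\cV$, and let $\alpha_0,\beta_0$ be the values of $\xi u/u,\xi S/S$ at infinity. The coefficient of $1/x$ in $\omega(\eta,\xi)$ is $2(\alpha\beta_0-\alpha_0\beta-\beta\beta_0)$. Since $(\alpha_0,\beta_0)$ is arbitrary, $\alpha=\beta=0$.

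It follows that $x^2\eta$ satisfies the degree conditions; for $\eta\tau$ this holds by parity. The linearized equation is $K[x^2]$-linear, so $x^2\eta\in\cV$. Multiplication by $x^2$, followed by the projection to $\cT$, is thus an endomorphism of $\cT$. We take for $\eta$ an eigenvector. \qed

So a multiple point forces the map $(x,q)\mapsto(u,v,u^*,v^*,\tau)$ to ramify, much as a rational curve on a K3 surface counts with multiplicity when it is not immersed.

\subsection{A criterion for reducedness}

\begin{prop}\label{crit}
In the isotropic case, suppose that $X$ is not even. Suppose that $I$ is sharp of period $d$ at one end of the first kind of $C$, and that $d$ divides the period of $I$ at all of them. Then $Y$ is smooth at a general point of $C$.
\end{prop}

\proof
By Lemma \ref{first}(2), $A,B,S$ are polynomials in $x^d$. We work at the sharp end, where
$$u=u_0x^{-M}(1+\gamma x^d+\cdots),\qquad u_0=qA(0),\qquad |\gamma|=|p_{-d}(A)|=1 .$$
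If $d$ is even, so are $a$ and $k$. Then the type is $B$, and (\ref{iso}) reads $x^M=S(TS+2qA)$. This forces $S=x^k$ and $A(0)=0$, which is false. So $d$ is odd.

\smallskip
{\it Step 1: the case $S(0)=0$.} Write $S=s_jx^j(1+\gamma'x^d+\cdots)$, where $j$ is a positive multiple of $d$, and let $w=\gamma-\gamma'$. The coefficient of $x^d$ in $\omega(\theta,\partial)=0$ gives
$$M\,\partial\gamma'+d\,\gamma'\,\frac{\partial u_0}{u_0}=d\,w\,\frac{\partial s_j}{s_j}-j\,\partial w .$$
We deduce that $w\ne0$, and that $w/s_d\notin\CC$ if $j=d$. Indeed, otherwise the right hand side is zero, and $|w|<1$ since $|s_d|\le\rho^{k-d}$. Then $|\gamma'|=1$ and $|\partial\gamma'|<1$. As $\partial u_0/u_0$ reduces to $1$, the left hand side is not zero.

Dividing (\ref{uv}) by $uS^*$, we get
$$\frac{TS}{qA}=-1-(-1)^{M+j}(1-2wx^d)+O(x^{d+1}).$$
So $TS$ has order $0$ or $d$ at the origin. Since $j\ge d$, only two possibilities remain.
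\begin{itemize}
\item[(a)] $T$ has a pole. Then the type is $D$, $\wp\ne0$, and $j\in\{1,d+1\}$, so that $d=1$.
\item[(b)] $T$ has order zero. Then the type is $B$, $j=d$, and $T(0)/u_0=-2w/s_d\notin\CC$.
\end{itemize}
In particular $\wp$ and $S(0)$ never both vanish in type $D$, and Lemma \ref{cusp} applies.

\smallskip
{\it Step 2.} Suppose that $\cT\ne0$, and take $\delta=\lambda\theta+\mu\partial$ and $c$ as in Lemma \ref{cusp}. Put $\nu=\mu-M\lambda$, and normalize so that $\max(|\lambda|,|\nu|)=1$. The polynomials
$$g=q^{-1}x^M\delta u=\lambda\,\theta A+\nu A+\mu\,\partial A,\qquad
h=qx^{-M}\delta v=\lambda\,\theta B-\nu B+\mu\,\partial B$$
are divisible by $x^2-c^2$. Write $\equiv$ for equality of reductions. Recall that $AB\equiv x^k-1$, and note that $\partial A\equiv\partial B\equiv0$.

If $|c|>1$, the equations $g(c)=h(c)=0$ give $a\lambda+\nu\equiv b\lambda-\nu\equiv0$. Then $\lambda\equiv\nu\equiv0$, which is excluded.

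If $|c|=1$, the relation $Bg+Ah\equiv k\lambda x^k$ gives $\lambda\equiv0$. Then $A(c)\equiv B(c)\equiv0$, although $x^k-1$ has simple roots.

So $|c|<1$. Then $g(c)=0$ gives $\nu\equiv0$, hence $|\lambda|=1$. Now $g$ is a polynomial in $x^d$, whose coefficients have absolute value at most one, with equality for that of $x^d$. Since $d$ is odd,
$$0=|g(c)-g(-c)|=|c|^d .$$
Thus $c=0$, and $d>1$ because $x^2$ divides $g$. The equation $g(0)=0$ reads $\mu\,\partial u_0/u_0=M\lambda$; in particular $\mu\ne0$.

Since $\delta S=Bg+Ah$ vanishes at $0$, we have $\partial S(0)=0$. As $|S(0)|<1$, this means that $S(0)=0$. We are therefore in case (b). The polynomial $x^M\delta\tau=x^{M+2}\eta\tau$ vanishes at $0$, so $\mu\,\partial T(0)/T(0)=M\lambda$. Hence $T(0)/u_0\in\CC$, contradicting (b). \qed

\noindent{\it Proof of \ref{two}}.
By Proposition \ref{even} and Corollary \ref{product}, we may assume that we are in the isotropic case, with $(a,k)=(k_1,k_2)$, and that $X$ is not even. In case 3, Proposition \ref{crit} applies to every component with $d=1$.

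In case 2, let $N$ divide $k$. We claim that a subset of $\mu_N$ with zero sum has a non trivial stabilizer. By Galois conjugation, the primitive Fourier coefficients of its indicator function vanish. If $N$ is a power of a prime $\ell$, the set is therefore $\mu_\ell$-stable. If $N=\ell\ell'$ with $\ell\ne\ell'$, the indicator function on $\mu_\ell\times\mu_{\ell'}$ is the sum of a function of each variable. It takes only two values, so one of the two summands is constant. This proves the claim.

Applying it to the set of $d$-th powers of a set of period $d$, we see that every $I\subset\mu_k$ of size $a$ is sharp. The periods divide $\gcd(a,k)$, which is a power of a prime. So on each component the smallest period divides the other ones, and Proposition \ref{crit} applies. \qed

\section{Flags with at least three steps}

\noindent{\it Proof of \ref{main}}.
By Proposition \ref{even} and Corollary \ref{product}, we may assume that $X$ is not even, that the type is $B$, $C$ or $D$, and that no terminal node is marked. Keep three of the $k_i$, including $k_m$, and including an odd one if there is any. This defines a projection to a variety that is not even, whose fibre is a product of flag varieties of type $A$. By Corollary \ref{product} we may therefore assume that $m=3$.

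Let $Z$ be an irreducible component of $Y$. When $q_3=0$, equation (\ref{eq}) forces $S_3=x^{k_3}$ and determines $T$. So $Z\cap\{q_3=0\}$, which is non empty of pure dimension two, is a union of components $F$ of the ordinary scheme (\ref{ord}), with $(A,B,E)=(Q_1,Q_2,Q_3)$ and $r=k_3$. Choose one for which $d=d(F)$ is minimal. By Proposition \ref{typeA} it has an end whose two sets $I_0,J_0$ are sharp of period $d$. Let $i\in\{1,2\}$ be the kind of this end.

Apply Section \ref{fib} to the projection that forgets $k_i$, with $q_i=1$. Its fibre is a Grassmannian, and $\psi$ replaces the pair $(Q_i,Q_{i+1})$ by $Q_iQ_{i+1}+1$. So $\psi^{-1}(0)$ is a set of subsets $I$ of a group of roots of unity. The scheme $\overline Y$ is finite over the space with coordinates $(z,q',q_3')$, where $q_{3-i}=z^{k_3}q'$. The map $(z,q',q_3',\s,\s')\mapsto z^{-1}\cdot(\s,q)$ makes $\overline Y\cap\{z\ne0\}$ a finite \'etale cover of $Y\cap\{q_i\ne0\}$. Let $\overline Z$ be the closure of the preimage of $Z$.

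Call {\it corner} a point of $\overline Z$ where $z=q_3'=0$ and $q'\ne0$. A corner determines two sets. The first one, $I$, is given by $\s$. The product of the two polynomials $Q$ in $\s'$ is $x^{k_3}$ minus a non zero constant, and this factorization gives the second one, $J\subset\mu_{k_3}$.

Up to rotations and complements, the pairs $(I,J)$ at the corners are exactly those at the ends of kind $i$ of the components of $Z\cap\{q_3=0\}$. Indeed, such an end lifts to $\overline Z$ with $q'=1$ and $z^{k_3}=q$, and by finiteness it specializes to a corner. Conversely, a corner lies on a curve in $\overline Z$ on which $q_3'=0$ and $q'$ is constant. This curve is finite over the $z$-line, and a branch of it at the corner gives an end of kind $i$.

In particular there is a corner with sets $(I_0,J_0)$. By Lemma \ref{degen}, and since $\overline Z\cap\{z=0\}$ has pure dimension two, this corner lies on $\{I_0\}\times C\subset\overline Z$ for some component $C$ of $Y'$. We check that $C$ satisfies the hypotheses of Proposition \ref{crit}.

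\begin{itemize}
\item Our corner, suitably rescaled, is the specialization of an end of the first kind of $C$. The set attached to this end is $J_0$ or its complement, which is sharp of period $d$.
\item Any end of the first kind of $C$ specializes to a corner $(I_0,J)$, which comes from some component $F'$ of $Z\cap\{q_3=0\}$. Then $d(F')$ divides the period $d$ of $I_0$. By minimality $d(F')=d$, so $d$ divides the period of $J$.
\item In the proof of Proposition \ref{crit}, the hypothesis that the variety is not even serves only to show that $d$ is odd. In type $B$ it always holds. In types $C$ and $D$ we can check directly that $d$ is odd. Indeed $I_0$, $J_0$ and their complements are $\mu_d$-stable, so $d$ divides $k_1,k_2,k_3$, and one of these is odd.
\end{itemize}

So $Y'$ is smooth, and hence \'etale over $\AA^2$, at a general point of $C$. By Lemma \ref{degen}, $\overline Y$ is \'etale over $\AA^3$ at a point of $\overline Z$, hence also at a point of $\overline Z$ with $z\ne0$. Therefore $Z$ contains a smooth point of $Y$. \qed

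\section{The non reduced cases}

\noindent{\it Proof of \ref{even}}.
Here $k=k_m$ is even, $M$ is odd and $M-2k\ge3$. Fix $q\in\CC^m$. Consider the closed subscheme of $Y_q$ where all the $Q_i$ are even polynomials, and $\wp=0$ in type $D$. There $S_{m-1}$ and $S=S_m$ are even, and (\ref{eq}) reduces to
$$TS^2=x^M .$$
Take as unknowns the even monic polynomial $S$ and the odd monic polynomial $T$. This equation then defines a single point, which carries the non zero tangent vector
$$\dot S=x^{k-2},\qquad \dot T=-2x^{M-2k-2}.$$
The map $(Q_1,\ldots,Q_m)\mapsto S$ on even monic polynomials is finite, flat and surjective, because its leading part is the multiplication map. So our subscheme is faithfully flat over a non reduced point, and is not reduced. As $Y_q$ is finite, it is not reduced either. \qed

For $G_\omega(2,6)$ this gives back the double point found in \cite[Section 7]{cmp}. When $m=1$, the same computation with odd polynomials $S$ applies in type $B_n$, for $k$ odd and $3\le k<n$. So Theorem \ref{main} does not extend to Picard number one. For Picard number two we propose the following.

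\medskip
{\bf Conjecture}. {\it If $X$ is of classical type and Picard number two, and is not even, then $QH^*(X)$ is semi-simple.}

\end{document}
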